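\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\f}{\varphi}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\mult}{\operatorname{mult}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notaz}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Identifiability and Jacobians]{Identifiability of general forms and
the Jacobian of a Cremona transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galuppi and Mella determined all cases in which a general form is a sum of
powers of linear forms in exactly one way. They did so by deciding when the
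hypersurfaces with assigned general double points define a Cremona
transformation. We give a short proof of both results. The Jacobian of such a
transformation must have at least as many components as there are double
points, and its degree is too small for that.
\end{abstract}

\maketitle

\section*{Introduction}

The Waring problem for forms asks for the ways of writing a form $f$ of degree
$d$ in $n+1$ variables as
$$f=l_1^d+\ldots+l_s^d,$$
with $l_i$ linear. The form is \emph{$s$-identifiable} if such an expression
exists and its summands are unique up to order. We leave aside the trivial case
$d=1$. Three classical theorems say that the general form is $s$-identifiable
when
\begin{itemize}
\item[-] $(n,d,s)=(1,2k-1,k)$, by Sylvester \cite{Sy};
\item[-] $(n,d,s)=(3,3,5)$, the pentahedral theorem \cite{Sy};
\item[-] $(n,d,s)=(2,5,7)$, by Hilbert, Richmond and Palatini
\cite{Hi,Ri,Pa}.
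\end{itemize}
Mella showed that nothing else occurs for $d>n$ \cite{Me1}, and treated further
cases in \cite{Me2}. The classification was finished by Galuppi and Mella
\cite{GM}.

\begin{thm}\label{th:1}
Let $n\geq1$ and $d\geq2$. The general form of degree $d$ in $n+1$ variables is
$s$-identifiable exactly when $(n,d,s)$ is $(1,2k-1,k)$, $(3,3,5)$ or
$(2,5,7)$.
\end{thm}

Identifiability makes a tangential projection of the Veronese variety
birational \cite{Me1}. Hence Theorem~\ref{th:1} follows from the second main
result of \cite{GM}.

\begin{thm}\label{th:2}
Let $n\geq1$ and $d\geq2$, and let $\LL_{n,d}(2^h)$ be the linear system of
hypersurfaces of degree $d$ in $\p^n$ singular at $h$ general points. It has
dimension $n$ and defines a birational map $\f:\p^n\dasharrow\p^n$ exactly when
$(n,d,h)$ is $(1,2h+1,h)$, $(3,3,4)$ or $(2,5,6)$.
\end{thm}

The proof in \cite{GM} relies on \cite{Me1} for $d>n$. For $4\leq d\leq n$ it
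lets $n+1$ points collide, follows the limit system down a flag of linear
spaces, and bounds the sectional genus in dimension $2$ or $3$.

We look instead at the Jacobian $J$ of $\f$, a form of degree $(n+1)(d-1)$.
Suppose that $\f$ is birational and does not contract the exceptional divisors
over the $h$ points. Pulling back the image of one of these divisors produces a
factor of $J$ that tells two of the points apart. The points are general, so
permuting them gives at least $h$ factors. But $h+1=\binom{n+d}{n}/(n+1)$, which
is almost always larger than $\deg J$. A brief look at linear factors disposes
of the small cases. That the Jacobian of a Cremona transformation consists of
contracted hypersurfaces, and that these reflect the base points, is classical,
see \cite[Chapter 7]{Do}. The new point is to combine this with the symmetry of
the general points, which replaces both the genus bound and the study of
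singularities in \cite{Me1}.

What is left is to see that the exceptional divisors are not contracted. This is
an interpolation problem for double points and one tangential scheme in the
sense of \cite{CGG}. For $d\geq4$ the answer is a special case of Ballico's
\cite[Theorem 1.1]{Ba}. We prove it directly, by a single step of the
differential Horace method of Alexander and Hirschowitz. For cubics we check it
in dimensions $6$ and $7$, and reach the other dimensions by restricting to
subspaces of codimension three, as in \cite{BO,GM}. Apart from the three
classical theorems, we quote only the Alexander--Hirschowitz theorem and one
step of its proof by Brambilla and Ottaviani. No result of \cite{GM,Me1,Me2} is
assumed.

Section~\ref{sec:not} states these two results and deduces Theorem~\ref{th:1}
from Theorem~\ref{th:2}. Section~\ref{sec:tan} treats the exceptional divisors
for $d\geq 4$. Section~\ref{sec:jac} contains the count of factors, and
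Section~\ref{sec:cub} deals with cubics and completes the proof.

\section{Notations and preliminaries}\label{sec:not}

The ground field is $\C$.

\begin{notaz}
For a subscheme $W$ of a smooth projective variety $X\subseteq\p^N$ we write
$I_W(d)$ for the vector space of sections of $\oo_X(d)$ vanishing on $W$. The
double point of $X$ at $p$ is $2p$, that of a smooth subvariety $H$ is $2_Hp$,
and $2Z=\bigcup_{p\in Z}2p$. We put
$$k(n,d):=\frac1{n+1}\binom{n+d}{n}.$$
\end{notaz}

\begin{thm}[\cite{AH}; see also \cite{BO}]\label{thm:AH}
Let $d\geq3$ and let $Z\subset\p^n$ consist of $s$ general points. Then
$$\dim I_{2Z}(d)=\max\Bigl\{0,\binom{n+d}{n}-s(n+1)\Bigr\},$$
unless $(n,d,s)$ is $(2,4,5)$, $(3,4,9)$, $(4,3,7)$ or $(4,4,14)$. In these
cases the right side is $0$ and the left side is $1$.
\end{thm}

\begin{pro}[{\cite[Proposition 5.4 (i)]{BO}}]\label{pro:BO}
Let $n\geq3$, $n\neq4$, $n\not\equiv2\pmod3$, and let $\Lambda\subset\p^n$ be a
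linear space of codimension $3$. No cubic hypersurface containing $\Lambda$ is
singular at $n(n-1)/6$ general points of $\Lambda$ and at $n+1$ general points
of $\p^n$.
\end{pro}

\begin{rmk}\label{rmk:easy}
Two elementary facts will be used freely. First, let $M$ be a space of sections
of a line bundle on an irreducible variety. Vanishing at a general point lowers
$\dim M$ by $\min\{1,\dim M\}$. Vanishing on a general tangent vector, viewed as
a scheme of length two, lowers it by $\min\{2,\dim M\}$. Second, a quadric
singular at some points is a cone whose vertex contains their span, and a cubic
singular at two points contains the line joining them.
\end{rmk}

Let $Z\subset\p^n$ be a finite set such that $I_{2Z}(d)$ has a basis
$F_0,\ldots,F_n$. We set
$$\f_Z:=(F_0:\ldots:F_n),\qquad J_Z:=\det(\partial F_a/\partial x_b).$$
We have $J_Z(x)\neq0$ if and only if $I_{2Z\cup2x}(d)=0$. At such a point $\f_Z$
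is defined, by Euler's formula, and is a local isomorphism. The map $\f_Z$ is
dominant if and only if $J_Z\neq0$.

\begin{dfn}\label{dfn:adm}
A pair $(n,d)$ with $n\geq2$ and $d\geq3$ is \emph{admissible} if $k(n,d)$ is an
integer and
$$(n,d)\neq(2,4),\ (4,3),\ (4,4),\ (2,5),\ (3,3).$$
Thus $d\geq7$ if $n=2$, and $(n,3)$ is admissible exactly when $n\geq6$ and
$n\not\equiv2\pmod 3$. For an admissible pair, $\f_{n,d}$ denotes $\f_Z$ for a
general set $Z$ of $k(n,d)-1$ points. It is dominant by Theorem~\ref{thm:AH}.
\end{dfn}

The next lemma is due to Mella \cite[Theorem 2.1]{Me1}, see also
\cite[Corollary 4.5]{CR}. We include a proof.

\begin{lem}\label{lem:red}
If the general form of degree $d\geq 2$ in $n+1$ variables is
$(h+1)$-identifiable, then $\LL_{n,d}(2^h)$ has dimension $n$ and defines a
birational map.
\end{lem}

\begin{proof}
Let $V$ be the space of linear forms and $\p^n$ the space of lines in $V$. The
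map $(l_1,\ldots,l_{h+1})\mapsto\sum l_i^d$ is dominant and generically finite,
so $S^dV=\bigoplus l_i^{d-1}V$ for general $l_i$. Put
$Z=\{[l_1],\ldots,[l_h]\}$ and $W=\bigoplus_{i\leq h}l_i^{d-1}V$. Then
$I_{2Z}(d)$ is the annihilator of $W$. Hence it has dimension $n+1$, and $\f_Z$
is the dominant map induced by $x\mapsto x^d\bmod W$.

Suppose that $\f_Z$ is not birational. A general fibre gives distinct points
$[x],[y]\notin Z$ and $u_i\in V$ with
$$x^d=y^d+d\sum_{i\leq h}l_i^{d-1}u_i,\qquad
S^dV=W\oplus x^{d-1}V=W\oplus y^{d-1}V.$$
Consider the maps, polynomial in $t$,
$$\Phi_t(w_1,\ldots,w_h,z)=z^d+\sum_{i\leq h}\frac{(l_i+tw_i)^d-l_i^d}{t}.$$
At $(0,x)$ and at $(u,y)$ the map $\Phi_0$ has value $x^d$ and invertible
differential. So, for a small $t\neq0$, every $f$ near $x^d$ has a
$\Phi_t$-preimage near each of these two points. They give two decompositions
$$tf+\sum_{i\leq h}l_i^d=tz^d+\sum_{i\leq h}(l_i+tw_i)^d,$$
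only one of which involves a point near $[x]$. The left sides fill a Euclidean
open subset of $S^dV$, against the hypothesis.
\end{proof}

Together with the three classical theorems, Lemma~\ref{lem:red} shows that the
systems listed in Theorem~\ref{th:2} define birational maps, and that
Theorem~\ref{th:2} implies Theorem~\ref{th:1}. It remains to exclude all other
systems.

\section{Double points and one tangential scheme}\label{sec:tan}

\begin{dfn}
Let $X$ be smooth and let $v\neq0$ be a tangent vector at $p\in X$. Choose local
coordinates $x_1,\ldots,x_{n-1},y$ at $p$ with $v=\partial/\partial y$. The
\emph{tangential scheme} $T(p,v)$ has ideal $(x_ix_j,\,x_iy^2,\,y^3)$. A section
vanishes on it if and only if it is singular at $p$ and $v$ lies in the kernel
of its Hessian there. For $X\subseteq\p^N$ we set
$$\tau(X,d,s):=\dim I_{T(p,v)\cup2Z}(d),$$
where $(p,v)$ is general and $Z$ consists of $s$ general points.
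\end{dfn}

By semicontinuity, any one choice of $(p,v)$ and $Z$, with all points distinct,
bounds $\tau$ from above. Let $H=\{\lambda=0\}$ be a smooth divisor through $p$
and let $F$ vanish on $T(p,v)$. The shape of the ideal gives the following.
\begin{itemize}
\item[-] If $v$ is transverse to $H$, then $F_{|H}$ is singular at $p$. If
moreover $F=\lambda G$, then $G$ is singular at $p$.
\item[-] If $v$ is tangent to $H$, then $F_{|H}$ vanishes on the scheme $T(p,v)$
of $H$. If moreover $F=\lambda G$, then $G$ vanishes on the tangent vector
$(p,v)$.
\end{itemize}

Let $Z=\{p_1,\ldots,p_h\}$ and $F_0,\ldots,F_n$ be as in Section~\ref{sec:not},
and let $E_i$ be the exceptional divisor over $p_i$ in the blow up of $\p^n$
along $Z$. Denote by $q_{i,a}$ the quadratic term of $F_a$ at $p_i$, and by
$B_i\subset\p^n$ the closure of the image of
$$(q_{i,0}:\ldots:q_{i,n}):E_i\dasharrow\p^n.$$
When the $q_{i,a}$ do not all vanish, this is the restriction to $E_i$ of the
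map induced by $\f_Z$.

\begin{lem}\label{lem:noncontr}
If $(n,d)$ is admissible, $Z$ is a general set of $k(n,d)-1$ points and
$\tau(\p^n,d,k(n,d)-2)\leq1$, then every $B_i$ is a hypersurface.
\end{lem}

\begin{proof}
Consider $(q_{i,0},\ldots,q_{i,n}):\C^n\to\C^{n+1}$. The transpose of its
differential at $v$ sends $F\in I_{2Z}(d)$ to
$\operatorname{Hess}_{p_i}F(v,\cdot)$. For general $v$ the kernel has dimension
at most $1$ by hypothesis. So the differential has rank $n$ and $\dim B_i=n-1$.
\end{proof}

The next lemma is the differential Horace argument of \cite{AH2}, see also
\cite[Section 6]{BO}, with one double point replaced by a tangential scheme
transverse to the hyperplane.

\begin{lem}\label{lem:horace}
Let $X\subseteq\p^N$ be a smooth projective variety and $H=\{\lambda=0\}$ a
smooth irreducible hyperplane section. Fix integers $u\geq1$ and $a,c,e\geq0$.
Let $p,r_1,\ldots,r_e$ be general points of $H$, let $O$ consist of $a$ general
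points of $X$, and put $R=2p\cup2O\cup\bigcup_j2_Hr_j$. Assume that
\begin{itemize}
\item[i)] no nonzero section of $\oo_H(d)$ is singular at $u$ general points and
vanishes at $e$ further general points,
\item[ii)] $\dim I_R(d-1)\leq u-1+c$,
\item[iii)] $\dim I_{p\cup2O}(d-2)\leq c$.
\end{itemize}
Then $\tau(X,d,u-1+e+a)\leq c$.
\end{lem}

\begin{proof}
Let $P$ consist of $u-1$ general points of $H$, and $S$ of $c$ general points of
$X$. By iii), the sections in $I_R(d-1)$ vanishing on $H$ form a space of
dimension at most $c$. So ii) gives $\dim I_{R\cup P}(d-1)\leq c$, and
\begin{equation}\label{eq:res}
I_{R\cup P\cup S}(d-1)=0.
\end{equation}
Take $v$ transverse to $H$ at $p$. At each $r_j$ take local coordinates $(x,y)$
with $H=\{y=0\}$, and let $r_j(t)=(0,t)$. It suffices to show that, for some
small $t\neq0$, no nonzero section of $\oo_X(d)$ vanishes on
$$T(p,v)\cup2P\cup2O\cup S\cup\bigcup_j2r_j(t).$$

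Otherwise there are such sections $F_t$ converging to some $F\neq0$ along a
sequence $t\to0$. Since $F_t$ is singular at $r_j(t)$, we have
$F_t(r_j)=O(t^2)$. By i), evaluation at the $r_j$ is injective on the sections
of $\oo_H(d)$ singular along $P\cup\{p\}$. Therefore $F_{t|H}=O(t^2)$. In
particular $F=\lambda G$, where $G$ vanishes on $2p\cup P\cup2O\cup S$. As $F$
is singular at $r_j$, we also have $G(r_j)=0$. Finally
$$0=\partial_xF_t(0,t)=t\,\partial_y\partial_xF_t(0,0)+O(t^2).$$
Dividing by $t$ and passing to the limit gives $\partial_xG(r_j)=0$. Thus $G$
vanishes on $R\cup P\cup S$, which contradicts \eqref{eq:res}.
\end{proof}

\begin{pro}\label{pro:d4}
If $(n,d)$ is admissible and $d\geq4$, then $\tau(\p^n,d,k(n,d)-2)\leq1$.
\end{pro}

\begin{proof}
The pair $(5,4)$ is treated in Lemma~\ref{lem:54}, so we exclude it here. Put
$k=k(n,d)$ and define $u,e,a$ by
$$\binom{n+d-1}{n-1}=nu+e,\quad 0\leq e\leq n-1,\qquad a=k-1-u-e.$$
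We check the hypotheses of Lemma~\ref{lem:horace} for $X=\p^n$ and $c=1$. The
verification of iii) will also show that $a>0$.

i) This is Theorem~\ref{thm:AH} on $H$. Its exceptions could only arise from
$(n,d)=(3,4)$, which is not admissible, or from $(5,4)$.

ii) The scheme $R$ lies in a union of $k-u$ double points. These are general,
since at most $n$ of them are required to lie on a hyperplane. From
$\binom{n+3}{4}\geq n^2$ we get $u\geq n>e$, so
$$(n+1)(k-u)=\binom{n+d-1}{n}-(u-e)<\binom{n+d-1}{n}.$$
By Theorem~\ref{thm:AH} these double points, and hence $R$, impose independent
conditions in degree $d-1$. Thus $\dim I_R(d-1)=(u-e)+e=u$.

iii) Assume first $d\geq5$, and put $b=\binom{n+d-2}{n-1}$. Since
$u\leq\frac{n+d-1}{nd}\,b$ and $e\leq n-1$,
$$\binom{n+d-2}{n}-(n+1)a=u+ne+n+1-b\leq n^2+1-\frac{(n-1)(d-1)}{nd}\,b.$$
The right side is at most $2$ when $\frac{d-1}{d}\,b\geq n(n+1)$. For $n=2$ this
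reads $d\geq7$, which holds. For $n\geq3$ it holds because
$\frac{d-1}{d}\,b\geq\frac45\binom{n+3}{4}=n(n+1)\frac{(n+2)(n+3)}{30}$. So
$\dim I_{2O}(d-2)\leq2$ by Theorem~\ref{thm:AH}, and the general point $p$
lowers this bound to $1$.

For $d=4$ it is enough that $a\geq n$, by Remark~\ref{rmk:easy}. We have
$$a\geq k-\frac1n\binom{n+3}{4}-n=\frac{(n+2)(n+3)}{8}-n,$$
which is at least $n$ for $n\geq11$. The remaining admissible values are
$n=6,8,10$, where $a=8,11,14$.
\end{proof}

\begin{lem}\label{lem:54}
$\tau(\p^5,4,19)\leq1$.
\end{lem}

\begin{proof}
Let $Y=\{Q=0\}\subset\p^4$ be a smooth quadric. We first show that
$\tau(Y,4,12)=0$, by Lemma~\ref{lem:horace} with $(u,e,a,c)=(8,1,4,0)$.

Eight general points of the quadric surface $H$, and the six points supporting
$R$, are general in $\p^3$ and $\p^4$ up to projectivities. By
Theorem~\ref{thm:AH}, eight double points of $H$ then impose $24$ conditions on
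the $25$ sections of $\oo_H(4)$, and $R$ imposes $23$ conditions on the $30$
sections of $\oo_Y(3)$. This gives i) and ii). For iii), let $Q'$ be a quadric
with $Q'_{|Y}$ singular along $O=\{o_1,\ldots,o_4\}$. In terms of bilinear
forms, $Q'(o_i,\cdot)=\mu_iQ(o_i,\cdot)$. Since $Q(o_i,o_j)\neq0$ for $i\neq j$,
all the $\mu_i$ equal one number $\mu$. So $Q'-\mu Q$ is a multiple of the
square of an equation of $\Span{O}$. If $Q'(p)=0$, then $Q'=\mu Q$.

Next, in $\p^4$, take $(p,v)$ and twelve points general on $Y$. A quartic
through $T(p,v)$ and the twelve double points is $QQ'$, where $Q'$ contains the
twelve points and the tangent vector. These are $14=h^0(\oo_Y(2))$ conditions,
so $Q'$ is a multiple of $Q$. Hence $\tau(\p^4,4,12)\leq1$.

Finally, in $\p^5$, take $(p,v)$ and twelve points general on a hyperplane
$\Pi$, and seven more points general in $\p^5$. The restrictions to $\Pi$ of our
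quartics span a space of dimension at most $1$. If the restriction vanishes, the
residual cubic is singular at the seven points and contains the twelve points
and the tangent vector. The cubics singular at the seven points form a space of
dimension $14$. It restricts injectively to $\Pi$, because no quadric is
singular at these points. So the residual cubic is zero.
\end{proof}

\section{The Jacobian bound}\label{sec:jac}

This section is the heart of the proof.

\begin{pro}\label{pro:jac}
Let $n\geq2$, $d\geq3$ and $h\geq5$. Assume that, for general
$Z=\{p_1,\ldots,p_h\}\subset\p^n$, the space $I_{2Z}(d)$ has dimension $n+1$,
the map $\f_Z$ is birational, and every $B_i$ is a hypersurface. Then
$$2h\leq(n+1)(d-1)\qquad\text{or}\qquad h\leq n(d-2).$$
\end{pro}

\begin{proof}
Write $J=J_Z$. It is a nonzero form of degree $(n+1)(d-1)$.

\emph{Step 1. Some irreducible factor $D$ of $J$ has
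$\mult_{p_1}D>\mult_{p_2}D$.}
The inverse of a birational map between smooth projective varieties is defined
at the general point of every prime divisor. So $E_1$ is the only prime divisor
of the blow up that $\f_Z$ maps onto $B_1$. In particular $B_2\neq B_1$.

Let $g$ be an irreducible equation of $B_1$, of degree $m$, and put
$G=g(F_0,\ldots,F_n)\neq0$. At $p_i$ the form $G$ equals
$g(q_{i,0},\ldots,q_{i,n})$ plus terms of order greater than $2m$. This leading
expression vanishes for $i=1$ and not for $i=2$. Hence
$$\mult_{p_1}G>2m=\mult_{p_2}G,$$
and some irreducible factor $D$ of $G$ has $\mult_{p_1}D>\mult_{p_2}D$. If $D$
did not divide $J$, then $\f_Z$ would be a local isomorphism at the general
point of $\{D=0\}$, and would map this hypersurface onto $B_1$. We have just
excluded this.

\emph{Step 2. Permuting the points.}
The \emph{type} of a form is the vector $(\delta;m_1,\ldots,m_h)$ made of its
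degree and its multiplicities at the $p_i$. Only finitely many types can occur
for factors of $J_Z$. For each of them, the ordered sets $Z\in(\p^n)^h$ such
that $J_Z$ has an irreducible factor of that type form a constructible set. So
the types that occur for general $Z$ are those whose set is dense. Up to a
scalar, $J_Z$ does not depend on the order of the points. Hence this collection
of types is stable under permutations of $m_1,\ldots,m_h$.

A nonconstant vector of length $h$ has at least $h$ distinct permutations.
Therefore $J$ has at least $h$ distinct irreducible factors of degree $\deg D$.

\emph{Step 3. Linear factors.}
Assume $2h>(n+1)(d-1)$. Then $h\geq n+2$, and $\deg D=1$ by Step 2. The
hyperplane $\{D=0\}$ contains $j$ of the points, with $1\leq j\leq n\leq h-2$,
and Step 2 gives $\binom hj$ distinct linear factors of $J$. Since
$\binom h2\geq2h>\deg J$, we must have $j=1$. Thus
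$$J=\lambda_1\cdots\lambda_hJ',$$
where $\lambda_i$ is linear and vanishes at $p_i$ and at no other point of $Z$.

Choose coordinates with $p_i=(1:0:\ldots:0)$. The derivatives
$\partial F_a/\partial x_0$ have multiplicity at least $2$ at $p_i$, and the
others at least $1$. So $\mult_{p_i}J\geq n+2$ and $\mult_{p_i}J'\geq n+1$ for
all $i$. A nonzero partial derivative of $J'$ of order $n-1$ is then singular
along $Z$, and has degree
$$(n+1)(d-1)-h-(n-1)=d+n(d-2)-h.$$
If this were less than $d$, there would be a form $K\neq 0$ of degree $d-1$
singular along $Z$. Then $x_0K,\ldots,x_nK$ would be a basis of $I_{2Z}(d)$, the
map $\f_Z$ would be a projectivity, and $B_1$ would be a point. Hence
$h\leq n(d-2)$.
\end{proof}

\begin{cor}\label{cor:jac}
If $(n,d)$ is admissible and $\tau(\p^n,d,k(n,d)-2)\leq1$, then $\f_{n,d}$ is
not birational.
\end{cor}

\begin{proof}
Put $h=k(n,d)-1$. By Lemma~\ref{lem:noncontr} it is enough to show that $h\geq5$
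and that both inequalities of Proposition~\ref{pro:jac} fail.

For $n=2$ we have $d\geq7$ and $h-2(d-2)=(d-4)(d-5)/6>0$. Hence $h\geq5$ and
$2h>4(d-2)\geq3(d-1)$.

For $n\geq3$ we have $k(n,3)=(n+2)(n+3)/6\geq n+2$, with equality only for
$n=3$. Moreover, for $j\geq3$,
$$k(n,j+1)-k(n,j)=\frac1{n+1}\binom{n+j}{n-1}\geq\frac{n(n+2)(n+3)}{24}>n.$$
As $(n,d)\neq(3,3)$, this yields $h>n(d-2)+1\geq4$. Finally
$$2h-(n+1)(d-1)>2n(d-2)+2-(n+1)(d-1)=(n-1)(d-3)\geq0.\qedhere$$
\end{proof}

\section{Cubics and proof of Theorem~\ref{th:2}}\label{sec:cub}

Lemma~\ref{lem:horace} is not suited to cubics, because double points fail to
impose independent conditions on quadrics. We first treat $n=6$ and $n=7$, where
$k(n,3)$ is $12$ and $15$. In both cases we fix a flag of linear spaces
$\Pi\subset H\subset\p^n$ of codimensions $2$ and $1$, and three general points
$o_1,o_2,o_3\in\p^n$. We write $c_{ij}=\Span{o_i,o_j}\cap H$. These are three
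collinear points outside $\Pi$, and every cubic singular at the $o_i$ contains
them.

\begin{lem}\label{lem:6}
$\tau(\p^6,3,10)\leq1$.
\end{lem}

\begin{proof}
Take $(p,v)$ and a set $P$ of five points general on $\Pi$, and $r_1,r_2$
general on $H$. Let $F$ be a cubic vanishing on $T(p,v)$ and singular along $P$
and at the $r_j$ and the $o_i$.

Choose coordinates on $\Pi$ with $p=(1:0:\ldots:0)$, and write
$F_{|\Pi}=x_0A+C$ with $A,C$ forms on $\p^3$. The quadric $A$ is singular at $v$
and contains the projections of the five points. This determines it up to a
scalar. If $A=0$, then $C$ is singular at five general points of $\p^3$, so
$C=0$. Hence $F_{|\Pi}$ lies in a space of dimension at most $1$ that does not
depend on the $r_j$. It also vanishes at the general point
$\Span{r_1,r_2}\cap\Pi$. Thus $F_{|\Pi}=0$.

So $F_{|H}$ is the union of $\Pi$ and a quadric. The quadric is singular at
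$r_1,r_2$ and contains the $c_{ij}$, hence the line through them. Such quadrics
form a space of dimension $10-3=7$. This space restricts injectively to $\Pi$,
since $\Pi$ dominates $\p^3$ under the projection from $\Span{r_1,r_2}$. Our
quadric also contains $P$ and the tangent vector $(p,v)$, so it is zero.

Therefore $F$ is the union of $H$ and a quadric singular at the $o_i$. These
quadrics form a space of dimension $10$, which again restricts injectively to
$\Pi$. The points $r_1,r_2$, the set $P$ and the tangent vector impose $9$
conditions on it.
\end{proof}

\begin{lem}\label{lem:7}
$\tau(\p^7,3,13)\leq1$.
\end{lem}

\begin{proof}
Take a set $P$ of nine general points of $\Pi$, general points $p,r\in H$, and a
general point $v\in\p^7$, which we also regard as a direction at $p$. Let $F$ be
a cubic vanishing on $T(p,v)$ and singular along $P$ and at $r$ and the $o_i$.
The restriction $F_{|\Pi}$ is singular along $P$ and vanishes at the general
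point $\Span{p,r}\cap\Pi$. By Theorem~\ref{thm:AH} it lies in a space of
dimension $56-54-1=1$. So it suffices to show that $F_{|\Pi}=0$ implies $F=0$.

Write $F_{|H}=\lambda Q$, where $\lambda$ defines $\Pi$ in $H$. The quadric $Q$
is singular at $p$ and $r$, and contains $P$ and the $c_{ij}$. Let
$A=\partial_pF$ be the polar quadric of $F$ with respect to $p$. It is singular
at $p$ and $v$, it contains the $o_i$, and $A_{|H}=\lambda(p)Q$. Thus $A$ is a
cone with vertex containing the plane $\Span{p,v,r}$. It contains three points
of each line $\Span{o_i,o_j}$, hence the plane $\Span{o_1,o_2,o_3}$. Projecting
from $\Span{p,v,r}$ we get a quadric of $\p^4$ through a plane and nine general
points. Since $15-6-9=0$, we have $A=0$ and $Q=0$.

Therefore $F$ is the union of $H$ and a quadric that is singular at
$p,o_1,o_2,o_3$ and contains $P$ and $r$. The projection from
$\Span{p,o_1,o_2,o_3}$ maps $\Pi$ onto $\p^3$, and gives a quadric surface
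through ten general points. Hence $F=0$.
\end{proof}

\begin{lem}\label{lem:ind}
Let $n\geq9$ and $n\not\equiv2\pmod3$. If $\f_{n-3,3}$ is not birational, then
neither is $\f_{n,3}$.
\end{lem}

\begin{proof}
Let $\Lambda\subset\p^n$ be a linear space of codimension $3$. Note that
$k(n-3,3)=n(n-1)/6=k(n,3)-(n+1)$. Let $Z$ be the union of a set $Z'$ of
$k(n-3,3)-1$ general points of $\Lambda$ and of $n+1$ general points of $\p^n$.
For general $x\in\Lambda$, a cubic singular along $Z\cup\{x\}$ contains
$\Lambda$ by Theorem~\ref{thm:AH}, so it is zero by Proposition~\ref{pro:BO}.
Hence $\dim I_{2Z}(3)=n+1$ and $J_Z(x)\neq0$.

For a cubic containing $\Lambda$, being singular at $x$ amounts to three
conditions. So the kernel of the restriction of $I_{2Z}(3)$ to $\Lambda$ has
dimension at most $3$. The image is then the whole $(n-2)$-dimensional space of
cubics on $\Lambda$ singular along $Z'$, that is, $\f_{Z|\Lambda}=\f_{n-3,3}$.
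A general fibre of this map contains two distinct points at which $J_Z\neq0$.

Thus $\f_Z$ maps two disjoint open sets isomorphically onto the same open set.
The spaces $I_{2Z}(3)$ form a vector bundle near $Z$, so by the implicit
function theorem this persists under small deformations of $Z$. Hence
$\f_{n,3}$ is not birational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We saw after Lemma~\ref{lem:red} that the listed systems define birational maps.
Conversely, assume that $\LL_{n,d}(2^h)$ has dimension $n$ and defines a
birational map. Then $d\geq3$, because the complete system of quadrics is too
large, and quadrics with a common singular point do not define a dominant map.
Theorem~\ref{thm:AH} now gives $h=k(n,d)-1$. For $n=1$ this says $d=2h+1$.

Let $n\geq2$. If $(n,d)$ is $(2,4)$, $(4,3)$ or $(4,4)$, then by
Theorem~\ref{thm:AH} some member of the system is singular at a further general
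point, so the Jacobian vanishes identically. Admissible pairs with $d\geq4$ are
excluded by Proposition~\ref{pro:d4} and Corollary~\ref{cor:jac}. The pairs
$(6,3)$ and $(7,3)$ are excluded by Lemmas~\ref{lem:6} and~\ref{lem:7} and the
same corollary. The other admissible pairs with $d=3$ follow by
Lemma~\ref{lem:ind}. By Definition~\ref{dfn:adm} only $(2,5)$ and $(3,3)$
remain, with $h=6$ and $h=4$.
\end{proof}

\begin{thebibliography}{CGG}

\bibitem[AH1]{AH} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation
in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[AH2]{AH2} J. Alexander, A. Hirschowitz, \emph{An asymptotic vanishing
theorem for generic unions of multiple points}, Invent. Math. 140 (2000),
303--325.

\bibitem[Ba]{Ba} E. Ballico, \emph{On the secant varieties of tangential
varieties}, arXiv:2106.00450.

\bibitem[BO]{BO} M. C. Brambilla, G. Ottaviani, \emph{On the
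Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra 212 (2008), 1229--1251.

\bibitem[CGG]{CGG} M. V. Catalisano, A. V. Geramita, A. Gimigliano, \emph{On the
secant varieties to the tangential varieties of a Veronesean}, Proc. Amer. Math.
Soc. 130 (2002), 975--985.

\bibitem[CR]{CR} C. Ciliberto, F. Russo, \emph{Varieties with minimal secant
degree and linear systems of maximal dimension on surfaces}, Adv. Math. 200
(2006), 1--50.

\bibitem[Do]{Do} I. V. Dolgachev, \emph{Classical algebraic geometry: a modern
view}, Cambridge University Press, 2012.

\bibitem[GM]{GM} F. Galuppi, M. Mella, \emph{Identifiability of homogeneous
polynomials and Cremona transformations}, J. Reine Angew. Math. 757 (2019),
279--308; arXiv:1606.06895.

\bibitem[Hi]{Hi} D. Hilbert, \emph{Lettre adress\'ee \`a M. Hermite}, J. Math.
Pures Appl. (4) 4 (1888), 249--256.

\bibitem[Me1]{Me1} M. Mella, \emph{Singularities of linear systems and the
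Waring problem}, Trans. Amer. Math. Soc. 358 (2006), 5523--5538.

\bibitem[Me2]{Me2} M. Mella, \emph{Base loci of linear systems and the Waring
problem}, Proc. Amer. Math. Soc. 137 (2009), 91--98.

\bibitem[Pa]{Pa} F. Palatini, \emph{Sulla rappresentazione delle forme ternarie
mediante la somma di potenze di forme lineari}, Rend. Accad. Lincei (5) 12
(1903), 378--384.

\bibitem[Ri]{Ri} H. W. Richmond, \emph{On canonical forms}, Quart. J. Pure Appl.
Math. 33, 331--340.

\bibitem[Sy]{Sy} J. J. Sylvester, \emph{Collected mathematical papers}, vol. I,
Cambridge University Press, 1904.

\end{thebibliography}

\end{document}
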